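# Terminating star products on every symplectic manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bordemann, Brischle, Emmrich and Waldmann constructed a subalgebra of convergent series in the star product algebra of $\mathbb{CP}^n$ and computed its specializations. They left open whether such a subalgebra exists on a general symplectic manifold. We show that every star product on every symplectic manifold is equivalent to a natural star product that is polynomial in the deformation parameter on a dense subalgebra of functions. On every compact prequantizable symplectic manifold we also obtain their dichotomy: the specializations at inverse integers are full matrix algebras, and the others are infinite-dimensional. The first result extends to all polynomial Poisson structures. The passage to an equivalent product cannot be omitted.

## 1. Introduction

### Conventions

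Manifolds are second countable, without boundary, and of dimension $d>0$. Poisson structures are real. The space $C^\infty(M)$ of complex functions carries its usual Fréchet topology.

A *star product* is an associative $\mathbb C[[\nu]]$-bilinear product $f\star h=\sum_r\nu^rC_r(f,h)$ with unit $1$. The $C_r$ are bidifferential operators of finite order, $C_0(f,h)=fh$, and $C_1(f,h)-C_1(h,f)=i\{f,h\}$. The product is *natural* if $C_r$ has order at most $r$ in each argument. It is *Hermitian* if $\overline{f\star h}=\bar h\star\bar f$, where $\bar\nu=\nu$.

An *equivalence* is a series $T=\mathrm{id}+\sum_{r\ge1}\nu^rT_r$ of differential operators with $T1=1$. It produces the star product $f\star^Th=T(T^{-1}f\star T^{-1}h)$. It is *real* if it commutes with conjugation.

We say that $\star$ *terminates on* a subalgebra $E\subset C^\infty(M)$ if $E\star E\subset E[\nu]$. Substituting $\nu=\alpha\in\mathbb C$ then gives an associative product $\star_\alpha$ on $E$.

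### The problem and previous results

Bordemann, Brischle, Emmrich and Waldmann [BBEW] proposed the following procedure for giving $\nu$ a numerical value.

1. Find a subalgebra $\mathcal U\subset C^\infty(M)[[\nu]]$ of entire series whose coefficients range over a dense space of functions.
2. Verify that $\mathcal I_\alpha=\{\Phi\in\mathcal U:\Phi(\alpha)=0\}$ is an ideal.
3. Represent $\mathcal U/\mathcal I_\alpha$ on a Hilbert space.

They carried this out on $\mathbb{CP}^n$. Their main theorem says that $\mathcal U/\mathcal I_{1/K}\cong\operatorname{End}H^0(\mathbb{CP}^n,\mathcal O(K))$ for positive integers $K$, and that the other quotients are infinite-dimensional. They state the viability of the procedure on a general symplectic manifold as an open problem.

Convergence has been established in the following situations, all of which involve additional structure.

- Compact Hermitian symmetric spaces were treated by Cahen, Gutt and Rawnsley [CGR], flag manifolds by Karabegov [Ka], and semisimple coadjoint orbits by Schmitt [S].
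- Fréchet completions for the disc and projective spaces are constructed in [KRSW, SS].
- Homogeneity forces termination on cotangent bundles [BNW] and on suitable graded affine varieties [Lo].
- Barmeier and Schmitt [BS] treat polynomial Poisson structures under finiteness and growth hypotheses.
- Convergent deformations by Drinfeld twists are constructed in [EHW].

See [W] for a survey. Heins [He] reports in 2026 that there is still no general theory. General operator quantizations do exist [BMS, MM, Li], but they do not provide a dense subalgebra on which a formal star product converges.

### Results

**Theorem A.** *Let $\star_0$ be any star product on any symplectic manifold $M$. There are a natural star product $\star$ equivalent to $\star_0$ and a dense, unital, conjugation-stable Poisson subalgebra $E\subset C^\infty(M)$ with the following properties.*

*(a) The product $\star$ terminates on $E$. Hence $\mathcal U=E[\nu]$ is a subalgebra, every $\mathcal I_\alpha$ is an ideal, and $\mathcal U/\mathcal I_\alpha=(E,\star_\alpha)$.*

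*(b) If $\star_0$ is Hermitian, so is $\star$, and for each real $\alpha\neq0$ the algebra $(E,\star_\alpha)$ has a faithful $*$-representation by bounded operators.*

*(c) $E$ is dense in a nuclear Fréchet space $\widehat E$ that is continuously embedded in $C^\infty(M)$. For $f,h\in\widehat E$ and every $\alpha\in\mathbb C$, the series $\sum_r\alpha^rC_r(f,h)$ converges absolutely in $\widehat E$. It defines a continuous associative product.*

No compactness, symmetry, analyticity or integrality is assumed. The characteristic class of $\star_0$ may be a divergent series.

Now let $(M,\omega)$ be compact, with $[\omega/2\pi]$ integral. Berezin–Toeplitz quantization provides finite-dimensional Hilbert spaces $H_K$, $K\geq1$, unital $*$-preserving linear maps $Q_K:C^\infty(M)\to\operatorname{End}H_K$, and a star product $\star_{BT}$ such that, for all $n$,

$$\|Q_Kf\|\le\|f\|_\infty,\qquad \|Q_Kf\|\to\|f\|_\infty,\qquad Q_Kf\,Q_Kh=\sum_{r<n}K^{-r}Q_KC^{BT}_r(f,h)+O(K^{-n}).\tag{1}$$

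For Kähler manifolds, $H_K=H^0(M,L^K)$ with $L$ the prequantum bundle [BMS]. The general statement is in Ma and Marinescu [MM]. By (1), $\star_{BT}$ is Hermitian and $\Lambda=\{K:H_K\ne0\}$ is cofinite.

For operators $a_K$ on $H_K$ and a formal Laurent series $\Phi=\sum\nu^r\Phi_r$, write $a_K\sim\Phi$ if $a_K=\sum_{r<n}K^{-r}Q_K\Phi_r+O(K^{-n})$ for all $n$. As in [BBEW], put $\nu^{(k)}=(1-\nu)\cdots(1-(k-1)\nu)$.

**Theorem B.** *In this situation there are a real equivalence $S$ with $\star=\star_{BT}^S$ natural, a dense Poisson subalgebra $E$, and a conjugation-stable $\star$-subalgebra $\mathcal U$ with $\mathbb C[\nu]\subset\mathcal U\subset E[\nu]$, such that the following hold.*

*(a) For $f,h\in E$, the series $f\star h$ is an $E$-valued rational function of $\nu$. Its poles are simple and lie among the points $1/K$, $K\in\Lambda$. Moreover $\nu^{(k)}f\in\mathcal U$ for large $k$.*

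*(b) If $\alpha\notin\{1/K:K\in\Lambda\}$, then $\mathcal I_\alpha$ is an ideal and $\mathcal U/\mathcal I_\alpha$ is the infinite-dimensional algebra $(E,\star_\alpha)$.*

*(c) For $K\in\Lambda$, $\mathcal I_{1/K}$ is the kernel of a surjective $*$-homomorphism $\rho_K:\mathcal U\to\operatorname{End}H_K$ with $\rho_K(\nu)=1/K$.*

*(d) For $\Phi\in\mathcal U$ we have $\rho_K(\Phi)\sim S^{-1}\Phi$. In particular $\rho_K(\Phi)=Q_K(\Phi(0))+O(1/K)$.*

**Theorem C.** *Let $\star_0$ quantize a nonzero Poisson structure, and let $N\ge1$. In each of the following cases there is an equivalent product $\star\equiv\star_0\pmod{\nu^N}$ with properties (a)–(c) of Theorem A.*

*(i) $M=\mathbb R^d$, the operators $C_r$ of $\star_0$ have polynomial coefficients, and $E$ is the algebra of all polynomials.*

*(ii) $M$ is compact, connected and real analytic, the $C_r$ have analytic coefficients, and $E$ is a suitable dense algebra of analytic functions. It may be chosen to contain any prescribed countable set of analytic functions.*

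Case (i) applies to Kontsevich's product [Ko]. So every polynomial Poisson structure has a strict deformation quantization in the sense of [BS], without the hypotheses imposed there.

**Theorem D.** *Every star product on a compact connected manifold is equivalent to one with the following property. If a subalgebra consists of series with positive radius of convergence in $C^1(M)$, its constant terms are not uniformly dense. If it is also conjugation-stable, it is contained in $\mathbb C[[\nu]]$.*

Thus the procedure of [BBEW] succeeds for some representative of every equivalence class. On a compact connected manifold it also fails for some representative of every class.

Our constructions use Baire's theorem and are not explicit. They need not preserve a symmetry group or separation of variables, and they do not decide whether Kontsevich's own formula converges. For $\alpha\ne0$, the infinite-dimensional specializations we obtain are free algebras.

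### Outline

We lift a basis of a suitable algebra $E$ to formal series that satisfy no algebraic relation (§2). Saturating the algebra they generate with respect to $\nu$ gives a free $\mathbb C[\nu]$-module with classical limit $E$. A back-and-forth argument then produces a single equivalence carrying this module onto $E[\nu]$ (§3). Suitable algebras $E$ are constructed in §4.

## 2. Free lifts

**Definition 2.1.** A unital subalgebra $E\subset C^\infty(M)$ is *admissible* for a star product $*=\sum\nu^rC_r$ if:

- **(E1)** $E$ is dense, conjugation-stable and of countable dimension.
- **(E2)** $C_r(E,E)\subset E$ for all $r$.
- **(E3)** For linearly independent $e_1,\dots,e_m\in E$ there are differential operators $P_a$ with $P_aE\subset E$ and $P_ae_b=\delta_{ab}\cdot1$.

The polynomials on $\mathbb R^d$ satisfy (E3). Indeed, for $\deg f\le n$, Taylor's formula gives

$$\sum_{|\lambda|\le n}\frac{(-x)^\lambda}{\lambda!}\,\partial^{\lambda+\mu}f(x)=\partial^\mu f(0).\tag{2}$$

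In §§2–3, the product $*$ quantizes a nonzero Poisson structure and $E$ is admissible for $*$. Then $E[[\nu]]$ and $E((\nu))=E[[\nu]][\nu^{-1}]$ are algebras under $*$.

**Lemma 2.2.** *No nonzero multilinear polynomial $p=\sum_\sigma c_\sigma X_{\sigma(1)}\cdots X_{\sigma(n)}$, with $c_\sigma\in\mathbb C$, vanishes on all tuples from $E$ when evaluated with $*$.*

*Proof.* Suppose that $p$ does. Each $\nu$-coefficient of its evaluation is a multidifferential operator. By density, locality and multilinearity, $p$ vanishes on $C^\infty(O)((\nu))$ for every open $O\subset M$.

Choose a real function $q$ with nonzero Hamiltonian vector field, and a coordinate cube $O$ on which $\{\cdot,q\}=\partial/\partial x^1$. This operator is surjective on $C^\infty(O)$. Since $\nu^{-1}[\cdot,q]_*=i\{\cdot,q\}+O(\nu)$, we can solve $\nu^{-1}[P,q]_*=1$ order by order. The Weyl algebra $\mathbb C\langle x,d/dx\rangle$ is simple, so $x\mapsto q$, $d/dx\mapsto P/\nu$ embeds it in $C^\infty(O)((\nu))$. Hence $p$ vanishes on the Weyl algebra.

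Relabel the variables so that $c_{\mathrm{id}}\neq0$. By (2), the Weyl algebra contains operators $a_1,\dots,a_n$ with $a_jx^l=\delta_{jl}x^{j-1}$ for $0\le l\le n$. Then $p(a_1,\dots,a_n)x^n=c_{\mathrm{id}}\ne0$, a contradiction. ∎

Regard a series as a function $M\to\mathbb C((\nu))$. By linear algebra, series $A_1,\dots,A_L$ are linearly independent over $\mathbb C((\nu))$ if and only if

$$\det\big(A_b(x_c)\big)\ne0\quad\text{for some }x_1,\dots,x_L\in M.\tag{3}$$

**Proposition 2.3.** *Let $f_1,f_2,\dots$ be a basis of $E$ consisting of real functions. There are real series $F_i\in f_i+\nu E[[\nu]]$ whose $*$-monomials, including $1$, are linearly independent over $\mathbb C((\nu))$.*

*Proof.* Let $E_{\mathbb R}$ denote the real functions in $E$. The space $\prod_i(f_i+\nu E_{\mathbb R}[[\nu]])$, with the product of the $\nu$-adic topologies, is completely metrizable. Fix distinct words $w_1,\dots,w_L$ in $X_1,\dots,X_m$. By Baire's theorem it suffices to show that independence of the $w_b(F)$ is an open and dense condition. It is open by (3).

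We first claim that the $w_b(G)$ are independent for some $G\in E^m$. We use the Capelli polynomial from the theory of polynomial identities,

$$\sum_{\sigma\in S_L}\operatorname{sgn}(\sigma)\,w_{\sigma(1)}Yw_{\sigma(2)}Y\cdots Yw_{\sigma(L)},$$

where $Y$ is a new letter. It is multihomogeneous, and it is nonzero because its monomials are distinct. It is alternating and multilinear in the $w_b$. If the claim failed, it would therefore vanish for all $X_i,Y\in E$. Its full polarization would contradict Lemma 2.2.

Choose points $x_c$ such that $D(G):=\det(w_b(G)(x_c))\ne0$. The polynomial $t\mapsto D(\operatorname{Re}G+t\operatorname{Im}G)$ is nonzero at $t=i$, hence at some real $t$. So we may take $G$ real.

Now let $F$ be any point of the product space. We change only its first $m$ entries. The polynomial $t\mapsto D(F+t(G-F))$ has coefficients in the domain $\mathbb C[[\nu]]$ and is nonzero at $t=1$. It is therefore nonzero at $t=\nu^n$ for all large $n$. Since $F+\nu^n(G-F)\to F$, density follows. ∎

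## 3. Straightening lattices

**Definition 3.1.** A *lattice* is a $\mathbb C[\nu]$-submodule $W\subset E[[\nu]]$ that has a $\mathbb C[\nu]$-basis which contains $1$ and whose constant terms form a basis of $E$.

For example, $E[\nu]$ is a lattice. By induction on the order in $\nu$, every lattice is $\nu$-adically dense in $E[[\nu]]$. The next lemma is a form of Pontryagin's freeness criterion.

**Lemma 3.2.** *Let $W\subset E[[\nu]]$ be a $\mathbb C[\nu]$-submodule whose constant terms exhaust $E$, with $W\cap\nu E[[\nu]]=\nu W$. Suppose that $W$ lies in the $\mathbb C(\nu)$-span of series $m_1=1,m_2,\dots$. Put $W_n=W\cap\operatorname{span}_{\mathbb C(\nu)}(m_1,\dots,m_n)$. If $W_1=\mathbb C[\nu]$ and every $W_n$ is finitely generated, then $W$ is a lattice.*

*Proof.* Each $W_{n+1}/W_n$ is finitely generated and torsion-free, hence free. Extending bases successively gives a basis of $W$ containing $1$. By hypothesis, the constant term map $W/\nu W\to E$ is bijective. ∎

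Let $\mathcal F=\mathbb C\langle X_1,X_2,\dots\rangle$ be the free algebra, with the involution $X_i^*=X_i$. By Proposition 2.3, the substitution $X_i\mapsto F_i$ identifies $\mathcal F[\nu,\nu^{-1}]$ with a subalgebra $B\subset E((\nu))$. Define

$$U_0=B\cap E[[\nu]].$$

**Lemma 3.3.** *$U_0$ is both a subalgebra and a lattice. For $\alpha\ne0$ we have $U_0/(\nu-\alpha)U_0\cong\mathcal F$. If $*$ is Hermitian, then $U_0$ is conjugation-stable, and for real $\alpha\neq0$ this isomorphism respects the involutions.*

*Proof.* As an intersection of subalgebras, $U_0$ is a subalgebra. It contains the $F_i$, so its constant terms exhaust $E$. Since $\nu$ is invertible in $B$, we have $U_0\cap\nu E[[\nu]]=\nu U_0$.

Enumerate the monomials in the $F_i$ as $m_1=1,m_2,\dots$. For each $n$, choose a nonzero determinant $D_n$ as in (3) for $m_1,\dots,m_n$. If $\sum_{j\le n}c_jm_j\in U_0$, then the $c_j$ are Laurent polynomials, and Cramer's rule gives $D_nc_j\in\mathbb C[[\nu]]$. Hence $c_j\in\nu^{-s}\mathbb C[\nu]$, where $s$ is the $\nu$-adic order of $D_n$. For $n=1$ we have $s=0$. So Lemma 3.2 applies.

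For $\alpha\ne0$, the element $\nu$ acts invertibly on $U_0/(\nu-\alpha)U_0$. Since $U_0[\nu^{-1}]=B$, this quotient equals $B/(\nu-\alpha)B=\mathcal F$. In the Hermitian case conjugation fixes each $F_i$ and reverses products, which gives the last assertion. ∎

Let $\mathcal G_n$ be the set of equivalences $T\equiv\mathrm{id}\pmod{\nu^n}$ with $T_rE\subset E$ and $\operatorname{ord}T_r\le r$ for all $r$. It is a group, and it is closed under $\nu$-adic limits. Its elements carry lattices to lattices and natural products to natural products.

**Proposition 3.4.** *For every lattice $W$ and every $N\ge1$ there is $T\in\mathcal G_N$ with $TW=E[\nu]$. If $W$ is conjugation-stable, $T$ can be chosen real.*

*Proof.* In this proof, "summand" means a direct summand of finite rank over $\mathbb C[\nu]$.

**Step 1.** *Let $W,W'$ be lattices, let $Z\ni1$ be a summand of both, and let $w\in W$ and $n\ge1$. Then there are $S\in\mathcal G_n$ fixing $Z$ pointwise and a summand $Z'$ of $W$ containing $Z$ and $w$, such that $SZ'$ is a summand of $W'$.*

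We may assume $w\notin Z$. Write $W=Z\oplus Y$ and $W'=Z\oplus Y'$. Both $Y$ and $Y'$ are free of infinite rank. Divide the $Y$-component of $w$ by the greatest common divisor of its coordinates, and call the result $y$. Then $Z'=Z\oplus\mathbb C[\nu]y$ is a summand of $W$ containing $w$.

Let $z_1,\dots,z_{m-1}$ be a basis of $Z$, and put $z_m=y$. The constant terms $e_a$ of the $z_a$ are linearly independent, because $Z'$ is a summand of a lattice. Choose operators $P_a$ for them by (E3). Increase $n$ so that $n\ge\operatorname{ord}P_a$ for all $a$.

By density there is $v\in W'$ with $v\equiv y\pmod{\nu^n}$. Choose a basis vector $b$ of $Y'$ that does not occur in $v$, and put

$$y'=v+\nu^nb.$$

The greatest common divisor of the $Y'$-coordinates of $y'$ divides $\nu^n$. It is not divisible by $\nu$, since otherwise $e_m$ would lie in the span of $e_1,\dots,e_{m-1}$. It is therefore $1$, and $Z\oplus\mathbb C[\nu]y'$ is a summand of $W'$.

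Put $z'_a=z_a$ for $a<m$ and $z'_m=y'$. Write $z_{a,r}$ and $z'_{a,r}$ for the coefficients of $\nu^r$. Define $S_0=\mathrm{id}$ and, recursively,

$$S_r=\sum_{a=1}^m\Big(z'_{a,r}-\sum_{s=0}^{r-1}S_sz_{a,r-s}\Big)P_a .$$

The functions in parentheses lie in $E$, so $S_rE\subset E$. The series $S=\sum\nu^rS_r$ satisfies $Sz_a=z'_a$ for all $a$. In particular it fixes $Z$, and hence $1$. Since $z'_a\equiv z_a\pmod{\nu^n}$, induction gives $S_r=0$ for $0<r<n$. For $r\ge n$ we have $\operatorname{ord}S_r\le n\le r$. Thus $S\in\mathcal G_n$, which proves Step 1.

**Step 2.** Let $(w_j)_{j\ge0}$ and $(v_j)_{j\ge0}$ be bases of $W$ and $E[\nu]$. We construct $T^{(j)}\in\mathcal G_N$ and summands $Z_j\ni 1$ of $W$ such that $T^{(j)}Z_j$ is a summand of $E[\nu]$. Start with $T^{(0)}=\mathrm{id}$ and $Z_0=\mathbb C[\nu]$.

Given $T^{(j)}$ and $Z_j$, apply Step 1 twice, with $n=N+j$.

- Apply it to the lattices $T^{(j)}W$ and $E[\nu]$, the summand $T^{(j)}Z_j$, and the element $T^{(j)}w_j$. Call the result $(S,Z')$.
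- Apply it to the lattices $E[\nu]$ and $ST^{(j)}W$, the summand $SZ'$, and the element $v_j$. Call the result $(S',Z'')$.

Set
$$T^{(j+1)}=(S')^{-1}ST^{(j)},\qquad Z_{j+1}=(T^{(j+1)})^{-1}Z''.$$
Then $Z_{j+1}$ is a summand of $W$ containing $Z_j$ and $w_j$. Its image $Z''$ is a summand of $E[\nu]$ containing $v_j$. Moreover $T^{(j+1)}$ agrees with $T^{(j)}$ on $Z_j$, and the two are congruent modulo $\nu^{N+j}$.

The limit $T\in\mathcal G_N$ therefore exists and agrees with $T^{(j)}$ on $Z_j$. Every $Tw_j$ lies in $E[\nu]$, and every $v_j$ lies in $TW$. So $TW=E[\nu]$.

**The real case.** If $W$ is conjugation-stable, then $W=W_{\mathbb R}\oplus iW_{\mathbb R}$, where $W_{\mathbb R}$ consists of the real series in $W$. This module is free over $\mathbb R[\nu]$, and $W_{\mathbb R}/\nu W_{\mathbb R}=E_{\mathbb R}$. The real part of a retraction $W\to\mathbb C[\nu]$ shows that $\mathbb R[\nu]$ is a direct summand. Now run Steps 1 and 2 over $\mathbb R[\nu]$, replacing each $P_a$ by its real part. ∎

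**Theorem 3.5.** *For every $N$ there is $T\in\mathcal G_N$ such that $\star=*^T$ terminates on $E$ and $(E,\star_\alpha)\cong\mathcal F$ for all $\alpha\ne0$. If $*$ is Hermitian, then $T$ can be chosen real, and $(E,\star_\alpha)$ has a faithful bounded $*$-representation for every real $\alpha\neq0$.*

*Proof.* Apply Proposition 3.4 to $U_0$. Then $E[\nu]=TU_0$ is a $\star$-subalgebra. The kernel of evaluation at $\alpha$ is the ideal $(\nu-\alpha)E[\nu]$, and Lemma 3.3 identifies the quotient.

To represent $\mathcal F$, send $X_i$ to Voiculescu's operator $s_i=\ell_i+\ell_i^*$, where $\ell_i$ is the $i$th left creation operator on the full Fock space over $\ell^2$. Let $p\in\mathcal F$ be nonzero of degree $n$. Apply $p(s)$ to the vacuum. The component of tensor degree $n$ is the leading homogeneous part of $p$, which is nonzero. So the representation is faithful. ∎

## 4. Existence of admissible algebras

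### 4.1 A criterion

Let $\nabla$ be a connection on $M$, and let $\mathcal S$ be a countable family of real tensor fields. Assume that $\mathcal S$ contains a Riemannian metric $g$, its inverse, and functions generating a dense subalgebra of $C^\infty(M,\mathbb R)$.

Let $E_0$ be the real span of $1$ and all complete contractions of tensor products of iterated covariant derivatives (of order $\geq0$) of members of $\mathcal S$. It is an algebra of countable dimension. Consider the following condition.

**(F)** *For each finite-dimensional $V\subset E_0$ there is $k$ such that no nonzero element of $V$ has vanishing $k$-jet at any point of $M$.*

**Lemma 4.1.** *Assume (F). Let $*$ be a star product for which each $C_r(f,h)$ is a linear combination of complete contractions of tensor products of covariant derivatives of $f$, $h$ and members of $\mathcal S$. Then $*$ has an admissible algebra $E\supset E_0$, obtained by inverting countably many nowhere vanishing elements of $E_0$ and complexifying.*

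*Proof.* Exhaust $E_0$ by finite-dimensional spaces $V_1\subset V_2\subset\cdots$. For each $n$, choose a basis $(e_a)$ of $V_n$ and an integer $k$ as in (F). Form the matrix of functions

$$\Gamma_{ab}=\sum_{j=0}^k g(\nabla^je_a,\nabla^je_b)\in E_0.$$

By (F) it is positive definite at every point. So $\delta_n=\det\Gamma$ vanishes nowhere. Let $E$ be the complexification of $E_0[\delta_1^{-1},\delta_2^{-1},\dots]$. It satisfies (E1).

By the Leibniz rule, every complete contraction of a tensor product of covariant derivatives of elements of $E\cup\mathcal S$ lies in $E$. This gives (E2). It also shows that the operators

$$P_af=\sum_b(\Gamma^{-1})_{ab}\sum_{j=0}^kg(\nabla^je_b,\nabla^jf)$$

preserve $E$. They satisfy $P_ae_b=\delta_{ab}$.

If $V\subset E$ is finite-dimensional, then $sV\subset V_n\otimes\mathbb C$ for some $n$ and some product $s$ of the $\delta_l$. Every linear functional on $V$ is then the restriction of a linear combination of the operators $f\mapsto P_a(sf)$. This gives (E3). ∎

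**Corollary 4.2.** *In the situation of Theorem C(ii), $\star_0$ has an admissible algebra of analytic functions containing the prescribed set.*

*Proof.* Embed $M$ analytically in Euclidean space, by the Morrey–Grauert theorem. Let $g$ be the induced metric and $\nabla$ its Levi-Civita connection. Express each $C_r$ through symmetrized covariant derivatives. Its coefficient tensors are analytic.

Let $\mathcal S$ consist of $g^{\pm1}$, the ambient coordinate functions, and the real and imaginary parts of these tensors and of the prescribed functions. All elements of $E_0$ are then analytic.

Let $V\subset E_0$ be finite-dimensional. The sets of points at which the $k$-jet map is injective on $V$ are open and increase with $k$. They cover $M$ by the identity theorem. Compactness gives (F), and Lemma 4.1 applies. ∎

### 4.2 Generic jets

On a noncompact manifold, even an analytic function can have zeros of unbounded order. We obtain (F) there by transversality. The next lemma adapts Tougeron's argument for sets of infinite codimension [T].

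Let $\mathcal V_n$ be the finite-dimensional space of real polynomials of degree at most $n$ in the variables $\partial^\mu y_l$, where $1\le l\le n$ and $|\mu|\le n$. For $P\in\mathcal V_n$ and a smooth map $y$ from an open subset of $\mathbb R^d$ to $\mathbb R^n$, substitution gives a function $P[y]$.

Let $J^m$ be the space of $m$-jets at $0$ of such maps. Let $\Sigma_k\subset J^{n+k}$ be the set of jets for which the linear map $P\mapsto j^k_0P[y]$ is not injective on $\mathcal V_n$. It is a real algebraic set, defined by the vanishing of minors. Since the $P$ have constant coefficients, the same set describes this condition at every point of $\mathbb R^d$.

**Lemma 4.3.** *For each $n$ there is $k=k(n)$ with $\operatorname{codim}\Sigma_k>d$.*

*Proof.* We first show that every jet $z\in J^{n+k}$ has an extension outside $\Sigma_l$ for all large $l$. Choose $z_1,\dots,z_s\in J^n$ such that $P\mapsto(P(z_1),\dots,P(z_s))$ is injective on $\mathcal V_n$. By Hermite interpolation there is a polynomial map $y$ with jet $z$ at $0$ and jets $z_1,\dots,z_s$ at $s$ other points. For $P\ne0$, the function $P[y]$ is then a nonzero polynomial, with a degree bound independent of $P$. Its $l$-jet at $0$ is nonzero once $l$ exceeds this bound.

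Suppose that $\Sigma_k\ne\emptyset$. Choose a point in each irreducible component $A$ of $\Sigma_k$, and choose $l>k$ large enough for all these points. The inverse image of $A$ in $J^{n+l}$ is the product of $A$ with a vector space, so it is irreducible. The set $\Sigma_l$ meets it in a proper algebraic subset, which has smaller dimension. These inverse images cover $\Sigma_l$. Hence $\operatorname{codim}\Sigma_l>\operatorname{codim}\Sigma_k$. Iterating proves the lemma. ∎

### 4.3 Symplectic manifolds

We use the following standard facts.

- A torsion-free symplectic connection $\nabla$ and a series $\Omega=\sum_{r\ge1}\nu^r\Omega_r$ of closed two-forms determine Fedosov's star product $*_{\nabla,\Omega}$ [F]. It is natural [GR].
- By Fedosov's recursion, each $C_r(f,h)$ is a linear combination of complete contractions of tensor products of $\omega^{\pm1}$ and covariant derivatives of $f$, $h$, the curvature and the $\Omega_j$.
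- Every star product is equivalent to some $*_{\nabla,\Omega}$, and the equivalence class depends only on the classes $[\Omega_r]$ [F, NT, BCG].
- For a Hermitian star product one can choose $\Omega$ real. For real $\Omega$, the product $*_{\nabla,\Omega}$ is Hermitian. Equivalent Hermitian products are related by a real equivalence [N, §5].

**Proposition 4.4.** *Every star product on a symplectic manifold is equivalent to a natural one that has an admissible algebra. If the given product is Hermitian, the equivalence can be chosen real.*

*Proof.* Choose $\Omega$ representing the given class, real in the Hermitian case. List the real and imaginary parts of the $\Omega_r$ as $\theta_1,\theta_2,\dots$, omitting the imaginary parts in the Hermitian case. Replacing $\theta_j$ by $\theta_j+d\beta_j$, with $\beta_j$ a real one-form, does not change the class.

Consider the Fréchet space

$$\mathcal X=\prod_{i\ge1}C^\infty(M,\mathbb R)\times\prod_{j\ge1}\Omega^1(M,\mathbb R),$$

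whose points we write as $((u_i),(\beta_j))$. Choose countably many Darboux charts $O_\kappa$ diffeomorphic to balls, and compact sets $L_\kappa\subset O_\kappa$ covering $M$. Choose primitives $\gamma_{j,\kappa}$ of $\theta_j$ on $O_\kappa$.

For a point of $\mathcal X$, list the functions $u_i$ and the coordinate components of all the forms $\gamma_{j,\kappa}+\beta_j$ as $y^\kappa=(y_1^\kappa,y_2^\kappa,\dots)$. Use an order that is independent of $\kappa$. We claim that the following conditions hold on a residual subset of $\mathcal X$.

1. For all $n$ and $\kappa$, and all nonzero $P\in\mathcal V_n$, the function $P[y^\kappa]$ has nonzero $k(n)$-jet at every point of $L_\kappa$.
2. The map $(u_1,\dots,u_{2d})$ is an immersion.
3. The set $\{u_i\}$ is dense in $C^\infty(M,\mathbb R)$.

Fix $n$ and $\kappa$, and put $k=k(n)$. Condition 1 says that the $(n+k)$-jet of $y=(y^\kappa_1,\dots,y^\kappa_n)$ avoids the closed set $\Sigma_k$ on $L_\kappa$. This is an open condition.

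For density we use Thom's argument. Let $\chi$ be a cutoff with compact support in $O_\kappa$, equal to $1$ near $L_\kappa$. Replace $y$ by $y+\chi p$, where $p$ is a polynomial map of degree at most $n+k$. This change is realized by a perturbation of finitely many $u_i$ and $\beta_j$, which tends to zero with $p$. The bad polynomials $p$ lie in the image of the map on $O_\kappa\times\Sigma_k$ that sends $(x,z)$ to the polynomial with jet $z-j_x^{n+k}y$ at $x$. The set $\Sigma_k$ is a finite union of manifolds of codimension greater than $d$. So this image has measure zero, and density follows.

The same argument applies to condition 2, because the $2d\times d$ matrices of rank less than $d$ have codimension $d+1$. For condition 3, note that meeting a given nonempty open set is an open and dense condition on the sequence $(u_i)$, and use a countable base. This proves the claim.

Fix a point of $\mathcal X$ satisfying conditions 1–3. Let $g=\sum_{i\le2d}du_i^2$, with Levi-Civita connection $\nabla^g$. The standard formula

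$$\omega(\nabla_XY,Z)=\omega(\nabla^g_XY,Z)+\tfrac13(\nabla^g_X\omega)(Y,Z)+\tfrac13(\nabla^g_Y\omega)(X,Z)$$

defines a torsion-free symplectic connection. Let $*$ be the Fedosov product of $\nabla$ and the modified two-forms. Let $\mathcal S$ consist of $\omega^{\pm1}$, $g^{\pm1}$, the curvature of $\nabla$, all $u_i$, and all $\theta_j+d\beta_j$. By Lemma 4.1 it remains to verify (F).

The form $\omega$ has the same constant components in every Darboux chart. So the components of the members of $\mathcal S$, and the Christoffel symbols of $\nabla$, have the form

$$P[y^\kappa]/(\det g)^s,$$

where the differential polynomial $P$ and the exponent $s$ do not depend on $\kappa$. Such expressions are closed under sums, products and partial derivatives. Hence every element of $E_0$ has an expression of this kind.

Let $e_1,\dots,e_m$ be a basis of $V\subset E_0$. Write $e_a=P_a[y^\kappa]/(\det g)^s$, with a common $s$ and with all $P_a$ in one space $\mathcal V_n$. If $\sum c_ae_a\ne0$, then $\sum c_aP_a\ne0$. By condition 1, the function $\sum c_ae_a$ has nonzero $k(n)$-jet everywhere. This proves (F). ∎

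## 5. Proofs of Theorems A and C

Admissible algebras exist by Proposition 4.4, formula (2) and Corollary 4.2, respectively. They are Poisson subalgebras by (E2). Theorem 3.5 gives (a) and (b). Since $T\in\mathcal G_N$, naturality is preserved and the product is unchanged modulo $\nu^N$.

It remains to prove (c). The idea of topologizing an algebra through a countable basis is due to Beiser and Waldmann [BW]. We use the following recursive weights.

Let $(e_i)_{i\ge1}$ be a basis of $E$. Choose increasing seminorms $q_n$ defining the topology of $C^\infty(M)$, so large that

$$\max_{i\le n}|a_i|\le q_n\Big(\sum_{i\le n}a_ie_i\Big)\qquad\text{for all }a_i\in\mathbb C.$$

Define norms $\|\sum a_ie_i\|_p=\sum|a_i|w_p(i)$ on $E$ by

$$w_1(i)=1+q_i(e_i),\qquad w_{p+1}(i)=2^iw_p(i)+\max_{j,l\le i}\sum_rp^r\|C_r(e_j,e_l)\|_p .$$

Here the $C_r$ belong to the terminating product, so the sums are finite. All weights are at least $1$, so $w_{p+1}(\max(j,l))\le w_{p+1}(j)w_{p+1}(l)$. Therefore

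$$\sum_rp^r\|C_r(f,h)\|_p\le\|f\|_{p+1}\|h\|_{p+1}.\tag{4}$$

The completion $\widehat E$ is the space of sequences $(a_i)$ for which all these norms are finite. It is nuclear by the Grothendieck–Pietsch criterion, since $\sum_iw_p(i)/w_{p+1}(i)\le1$.

Since $q_n(e_i)\le w_1(i)$ for $i\ge n$, the map $(a_i)\mapsto\sum a_ie_i$ is continuous from $\widehat E$ to $C^\infty(M)$. If $\sum a_ie_i=0$, then

$$\max_{i\le n}|a_i|\le q_n\Big(\sum_{i>n}a_ie_i\Big)\le\sum_{i>n}|a_i|w_1(i)\longrightarrow0 .$$

So the map is injective.

By (4), each $C_r$ extends continuously to $\widehat E$. The extension is the original bidifferential operator, because the embedding is continuous. Estimate (4) persists on $\widehat E$. Taking $p\ge|\alpha|$ gives absolute convergence and continuity of $\star_\alpha$. Associativity follows by density. ∎

## 6. Proof of Theorem B

By Proposition 4.4 there is a real equivalence $\Theta$ such that $*=\star_{BT}^\Theta$ is natural and has an admissible algebra $E$. Let $F_i$, $B$ and $U_0$ be as in §§2–3 for this Hermitian product.

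**The representations.** Every real series $\Phi\in C^\infty(M)[[\nu]]$ is the expansion of a sequence of self-adjoint operators. Indeed, as in Borel's lemma, take $a_K=\sum_{r\le r(K)}K^{-r}Q_K\Phi_r$. Here $r(K)\to\infty$ so slowly that $\|\Phi_r\|_\infty\le K$ for $1\le r\le r(K)$. Then $a_K\sim\Phi$.

Choose self-adjoint operators $a_{i,K}\sim\Theta^{-1}F_i$. For each $K$, redefine the operators $a_{i,K}$ with $i>K$ so that they are self-adjoint and span $\operatorname{End}H_K$. For fixed $i$ this changes only finitely many terms, so the expansions are unaffected.

The $F_i$ are free generators of $B$ over $\mathbb C[\nu,\nu^{-1}]$. Hence, for $K\in\Lambda$, the rules

$$\nu\mapsto1/K,\qquad F_i\mapsto a_{i,K}$$

define a unital $*$-homomorphism $\tau_K:B\to\operatorname{End}H_K$. Its restriction to $U_0$ is surjective. By (1), the relation $\sim$ respects sums, $\star_{BT}$-products, and multiplication by $\nu^{\pm1}$. Thus

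$$\tau_K(b)\sim\Theta^{-1}b\qquad(b\in B).\tag{5}$$

In particular $\|\tau_K(u)\|\to\|u(0)\|_\infty$ for $u\in U_0$.

**A larger lattice.** Put $t_K=1-K\nu$, which is a unit of $\mathbb C[[\nu]]$. The ideal $\mathcal J_K=U_0\cap\ker\tau_K$ contains $t_KU_0$. Define the conjugation-stable module

$$W=U_0+\sum_{K\in\Lambda}t_K^{-1}\mathcal J_K\subset E[[\nu]].$$

Let $m_1=1,m_2,\dots$ be a basis of the lattice $U_0$. Partial fractions give the following description of $W$.

**(W)** *A finite sum $\sum c_jm_j$ with $c_j\in\mathbb C(\nu)$ lies in $W$ if and only if all finite poles of the $c_j$ are simple and lie at points $1/K$ with $K\in\Lambda$, and $\sum_j\operatorname{Res}_{1/K}(c_j)\,m_j\in\mathcal J_K$ for each such $K$.*

We check the hypotheses of Lemma 3.2. The constant terms of $W$ exhaust $E$, since $U_0\subset W$. Suppose that $w=\sum c_jm_j\in W$ has constant term zero. Then every $c_j(0)$ vanishes. Dividing by $\nu$ therefore creates no new pole, and multiplies the residue at $1/K$ by $K$. So $w\in\nu W$. Also $W_1=\mathbb C[\nu]$, because $1\notin\mathcal J_K$.

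Fix $n$. The seminorms $c\mapsto\|\tau_K(\sum_{j\le n}c_jm_j)\|$ on $\mathbb C^n$ converge pointwise to the norm $\|\sum c_jm_j(0)\|_\infty$. They are uniformly Lipschitz, so the convergence is uniform on the unit sphere. Hence $\tau_K(m_1),\dots,\tau_K(m_n)$ are linearly independent for all $K$ greater than some $K_n$. By (W),

$$W_n\subset(t_1\cdots t_{K_n})^{-1}\sum_{j\le n}\mathbb C[\nu]m_j .$$

So $W_n$ is finitely generated, and $W$ is a lattice.

**Conclusion.** By Proposition 3.4 there is a real $T\in\mathcal G_1$ with $TW=E[\nu]$. Set

$$S=T\Theta,\qquad\star=*^T,\qquad\mathcal U=TU_0,\qquad\rho_K=\tau_K\circ T^{-1}.$$

Then $\mathcal U\subset E[\nu]$ is a conjugation-stable subalgebra, and (d) follows from (5).

The $\mathcal J_K$ are ideals of $U_0$, so $W$ is a $U_0$-bimodule. Consequently $W*W\subset W+\sum_Kt_K^{-1}W$. Applying the $\mathbb C[[\nu]]$-linear map $T$ gives

$$E\star E\subset E[\nu]+\sum_{K\in\Lambda}t_K^{-1}E[\nu].$$

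Each element of $W$ is carried into $U_0$ by multiplication by $\nu^{(k)}=t_1\cdots t_{k-1}$, for large $k$. This proves (a).

For $u\in U_0$, we have $(Tu)(\alpha)=0$ if and only if $Tu\in(\nu-\alpha)E[\nu]$. This holds if and only if $u/(\nu-\alpha)\in W$.

Suppose that $\alpha=1/K$ with $K\in\Lambda$. By (W), the last condition means $u\in\mathcal J_K$. This proves (c).

For any other $\alpha$, the condition means $u\in(\nu-\alpha)U_0$. So $\mathcal I_\alpha=(\nu-\alpha)\mathcal U$ is an ideal. By (a), evaluation at $\alpha$ is a homomorphism $\mathcal U\to(E,\star_\alpha)$. It is surjective, because each $f\in E$ is carried into $\mathcal U$ by a finite product of factors $t_K$ with $K\in\Lambda$, and none of these vanishes at $\alpha$. This proves (b). ∎

## 7. Proof of Theorem D

Fix a Riemannian metric, with Laplacian $\Delta\ge0$, and integrate against its volume density. Let $*$ be the given product. Integration by parts gives a series of differential operators $A=\mathrm{id}+O(\nu)$ with

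$$\tfrac12\int(f*h+h*f)=\int f\,Ah .$$

It equals its formal transpose $A^t$. Taking $h=1$ shows that $A1=1$.

Let $\varphi=\sum_{r\ge1}r!\,\nu^r$, and use binomial series to define

$$S=A^{-1/2}(1+\varphi\Delta)^{1/2}.$$

Then $S1=1$ and $S^t1=1$. So $S$ is an equivalence, and $S^{-1}$ preserves integrals. Moreover $S^tAS=1+\varphi\Delta$. For the equivalent product $F\star G=S^{-1}(SF*SG)$ we obtain

$$\tfrac12\int(F\star G+G\star F)=\int FG+\varphi\int\langle dF,dG\rangle .\tag{6}$$

Let $\mathcal U$ be a $\star$-subalgebra of series with positive radius of convergence in $C^1(M)$, and let $F,G\in\mathcal U$. All three integrals in (6) are convergent scalar series. If the last one were nonzero, $\varphi$ would be a quotient of convergent series, and hence convergent. But $\varphi$ diverges, so

$$\int\langle dF,dG\rangle=0\qquad(F,G\in\mathcal U).$$

At order zero this reads $\int F(0)\,\Delta G(0)=0$. If the constant terms were uniformly dense, every $G(0)$ would be harmonic and hence constant, which contradicts density.

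If $\mathcal U$ is conjugation-stable, take $G=\bar F$. A first nonconstant coefficient $F_r$ of $F$ would give $\int|dF_r|^2=0$ at order $2r$, which is impossible. So $\mathcal U\subset\mathbb C[[\nu]]$. ∎
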